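\documentclass[a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,enumerate}
\usepackage[linktocpage=true,colorlinks=true]{hyperref}

\newcommand{\mc}[1]{\mathcal{#1}}
\DeclareMathOperator{\Mat}{Mat}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[A short proof of the Dirac reduction theorem]
{A short proof of the Dirac reduction theorem for Poisson vertex algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\pagestyle{plain}

\begin{abstract}
We give a short proof of the theorem of De Sole, Kac and Valeri on the Dirac
reduction of an arbitrary non-local Poisson vertex algebra. One application of
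the product rule expresses the iterated Dirac $\lambda$-bracket through the
original iterated $\lambda$-bracket. Admissibility and the Jacobi identity are
both read off from this formula.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}\label{sec:intro}

Consider elements $\theta_1,\dots,\theta_m$ of a Poisson algebra for which the
matrix $C=(\{\theta_\alpha,\theta_\beta\})$ has an inverse. The bracket of
Dirac \cite{Dir50} can be written as
$$
\{a,b\}^D=\sum_{i=0}^m p^a_i\,\{a_i,b\}
=\sum_{i,j=0}^m p^a_i\,p^b_j\,\{a_i,b_j\}\,,
$$
where $a_0=a$, $p^a_0=1$, and $a_i=\theta_i$,
$p^a_i=-\sum_\alpha\{a,\theta_\alpha\}(C^{-1})_{\alpha i}$ for $i\geq1$.
In the double sum the coefficient of $p^a_i$, $i\geq1$, is
$\{\theta_i,b\}^D=0$, and similarly for $p^b_j$. So the $p$'s behave as
constants when a derivation is applied to this sum, and we get
\begin{equation}\label{eq:finite}
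\{a,\{b,c\}^D\}^D=\sum_{i,j,k=0}^m p^a_i\,p^b_j\,p^c_k\,\{a_i,\{b_j,c_k\}\}\,.
\end{equation}
The cyclic sum of \eqref{eq:finite} is the Jacobi identity for the Dirac
bracket.

De Sole, Kac and Valeri \cite{DSKV14} extended Dirac's theorem to non-local
Poisson vertex algebras. There $C$ is a matrix pseudodifferential operator, and
the three terms of the Jacobi identity lie in three different spaces of series.
One must therefore also prove \emph{admissibility}, the property which allows
these terms to be compared. The proof in \cite{DSKV14} expands each term into
eight sums, using formulas from \cite{DSK13} for the $\lambda$-brackets with the
entries of $C^{-1}$, and cancels the twenty-four sums in groups of three. The
lectures \cite[Sec.~6.4]{Kac15} also refer to a long calculation at this point.
For analogues of the theorem in other settings see \cite{DSKV15,DSKVW18,LSS22}.

In this note we prove the theorem, in full generality, by establishing an
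analogue \eqref{eq:key} of \eqref{eq:finite} in which the $p$'s are
pseudodifferential operators. No $\lambda$-bracket with $C^{-1}$ is computed,
there are no sums to cancel, and admissibility needs no separate calculation.
We use only the definitions and the basic calculus of pseudodifferential
operators. None of the lemmas of \cite{DSK13,DSKV14} is assumed.

The idea behind \eqref{eq:finite} is classical. Replacing $a$ by
$\sum_ip^a_ia_i$, a device usually credited to Bergmann and Komar, gives the
textbook proof of the Jacobi identity \emph{modulo the constraints}; see
\cite{HT92,ADS02} and the account in \cite[Sec.~2]{Cha13}. The factorization of
the Dirac bracket through a projector, which is our \eqref{eq:two-sided},
appears for field theories in \cite{CGBTM13}. Chandre \cite{Cha13} showed by a
computation in coordinates that, in finite dimension, centrality of the
constraints implies the exact Jacobi identity. Treating the three arguments of
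the Jacobi identity symmetrically is standard for local brackets
\cite[Sec.~7.1]{Olv93}, \cite{BKV99}, and Lemma \ref{lem:jacobi} below is a form
of \cite[Rem.~3.3]{DSK13}. What we add is the exact formula \eqref{eq:key} for
non-local $\lambda$-brackets, which we have not found in the literature, and the
action of operators on series that makes it meaningful.

The ground field has characteristic $0$.

\section{Non-local Poisson vertex algebras}\label{sec:pva}

\subsection{The axioms}

Fix a differential algebra $\mc V$ (unital, commutative and associative, with
derivation $\partial$), and let $\mc D=\mc V((\partial^{-1}))$ be its algebra of
pseudodifferential operators. The symbol of $A\in\mc D$ is
$A(\lambda)\in\mc V((\lambda^{-1}))$, and
$(AB)(\lambda)=A(\lambda+\partial)B(\lambda)$. Here and below, such powers are
expanded in non-negative powers of $\partial$. The adjoint $A\mapsto A^*$ is the
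anti-involution given by $(\sum f_n\partial^n)^*=\sum(-\partial)^n\circ f_n$.

We recall the definitions of \cite{DSK13} in operator form. Given a bilinear map
$\{\cdot\,_\lambda\,\cdot\}:\mc V\times\mc V\to\mc V((\lambda^{-1}))$, let
$H(b,a)\in\mc D$ be the operator with symbol $\{a_\lambda b\}$. The map is a
\emph{$\lambda$-bracket} if it satisfies the sesquilinearity and Leibniz rules
\begin{align}
H(\partial b,a)&=\partial\circ H(b,a)\,,&
H(bc,a)&=bH(c,a)+cH(b,a)\,,\label{eq:left}\\
H(c,\partial a)&=-H(c,a)\circ\partial\,,&
H(c,ab)&=H(c,a)\circ b+H(c,b)\circ a\,.\label{eq:right}
\end{align}
It is \emph{skewsymmetric} if $H(a,b)=-H(b,a)^*$. In that case
\eqref{eq:right} follows from \eqref{eq:left} by taking adjoints.

Let $\mc R$ be the space of series
$\sum_{p,q,r\leq n}f_{pqr}\lambda^p\mu^q\nu^r$, with $f_{pqr}\in\mc V$ and $n$
depending on the series, and put
$$
\mc V_{\lambda,\mu}=\mc R/(\nu-\lambda-\mu)\mc R\,.
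$$
The homogeneous components of an element of $\mc V_{\lambda,\mu}$ are rational
functions of $\lambda,\mu$. Expanding them in descending powers of the outer
variable embeds $\mc V_{\lambda,\mu}$ in each of the spaces
\begin{equation}\label{eq:spaces}
\mc E:=\mc V((\lambda^{-1}))((\mu^{-1}))\,,\quad
\mc V((\mu^{-1}))((\lambda^{-1}))\,,\quad
\mc V(((\lambda+\mu)^{-1}))((\lambda^{-1}))\,,
\end{equation}
see \cite[Sec.~2.1]{DSK13}. We identify it with its images. Set
\begin{align*}
T(a,b,c)&=\{a_\lambda\{b_\mu c\}\}\,,\\
J(a,b,c)&=\{a_\lambda\{b_\mu c\}\}-\{b_\mu\{a_\lambda c\}\}
-\{\{a_\lambda b\}_{\lambda+\mu}c\}\,.
\end{align*}
The three terms of $J$ lie in the respective spaces \eqref{eq:spaces}. The
$\lambda$-bracket is \emph{admissible} if all $T(a,b,c)$ lie in
$\mc V_{\lambda,\mu}$. If it is also skewsymmetric, then so do the other two
terms (Lemma \ref{lem:jacobi}), and $J(a,b,c)\in\mc V_{\lambda,\mu}$ is defined.

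\begin{definition}
A \emph{PVA $\lambda$-bracket} is a skewsymmetric admissible $\lambda$-bracket
with $J=0$. A differential algebra with such a bracket is a (non-local)
\emph{Poisson vertex algebra}, or PVA.
\end{definition}

\subsection{Operators acting on series}

Make $\mc N=\mc V((\lambda^{-1}))$ a differential $\mc V$-module by letting the
derivation act as $\lambda+\partial$. Then $\mc V\oplus\mc N$, with
$\mc N^2=0$, is a differential algebra. Its pseudodifferential operators with
coefficients in $\mc N$ form a $\mc D$-bimodule, which we identify with $\mc E$
by writing symbols in the variable $\mu$. Explicitly, for $A\in\mc D$ and
$F=\sum_nF_n\mu^n\in\mc E$,
\begin{equation}\label{eq:bimodule}
A\circ F=A(\lambda+\mu+\partial)F\,,\qquad
F\circ A=\sum_nF_n\,(\mu+\partial)^nA(\mu)\,,
\end{equation}
both expanded in descending powers of $\mu$.

By \eqref{eq:left}, for any $\lambda$-bracket the map
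$f\mapsto f+\{a_\lambda f\}$ is a homomorphism of differential algebras
$\mc V\to\mc V\oplus\mc N$. Hence the map $X_a:\mc D\to\mc E$, which applies
$\{a_\lambda\,\cdot\}$ to each coefficient, obeys the product rule:
\begin{equation}\label{eq:product}
X_a(AB)=X_a(A)\circ B+A\circ X_a(B)\,,\qquad X_a(1)=0\,.
\end{equation}
In this notation $T(a,b,c)=X_a(H(c,b))$.

Finally, let $P\in\mc D$ act on $\mc N$ by $A(\lambda)\star P=(AP)(\lambda)$, and
on $\mc E$ through the coefficients $F_n$. The actions of $\mc V$ and of
$\lambda+\partial$ on $\mc N$ come from left multiplications in $\mc D$, so they
commute with $\star P$. Therefore $\star P$ commutes with both operations
\eqref{eq:bimodule}. For $F\in\mc E$ and $P,Q,R\in\mc D$ we write
\begin{equation}\label{eq:action}
F\cdot(P,Q,R)=R^*\circ(F\star P)\circ Q\,.
\end{equation}

\subsection{Symmetry in the three variables}

Define $\pi:\mc R\to\mc V_{\lambda,\mu}$ termwise by
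$$
\pi(f\lambda^p\mu^q\nu^r)=\lambda^p\mu^q(-\lambda-\mu-\partial)^rf\,.
$$
This is the involution $\nu\mapsto-\nu-\partial$ of $\mc R$ (with $\partial$
acting on the coefficients), followed by the quotient map. So $\pi$ is
surjective, with kernel $(\lambda+\mu+\nu+\partial)\mc R$. The kernel is stable
under permutations of $\lambda,\mu,\nu$, which therefore act on
$\mc V_{\lambda,\mu}$. Let $\tau$ and $\sigma$ be the maps induced by sending
$G(\lambda,\mu,\nu)\in\mc R$ to $G(\mu,\lambda,\nu)$ and to $G(\nu,\lambda,\mu)$,
respectively.

\begin{lemma}\label{lem:action}
If $F\in\mc V_{\lambda,\mu}$ and $P,Q,R\in\mc D$, then
$F\cdot(P,Q,R)\in\mc V_{\lambda,\mu}$, and
$$
\tau\big(F\cdot(Q,P,R)\big)=(\tau F)\cdot(P,Q,R)\,,\qquad
\sigma\big(F\cdot(R,P,Q)\big)=(\sigma F)\cdot(P,Q,R)\,.
$$
\end{lemma}
\begin{proof}
By \eqref{eq:bimodule},
$\pi\big(P(\lambda)Q(\mu)R(\nu)\big)=R^*\circ P(\lambda)\circ Q$ for all
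$P,Q,R$. In particular
$\pi(f\lambda^p\mu^q\nu^r)=(\partial^r)^*\circ(f\lambda^p)\circ\partial^q$, and
\eqref{eq:action} sends this element to
$(\partial^rR)^*\circ(f\partial^pP)(\lambda)\circ(\partial^qQ)$, where
$\partial^pP$, etc., are products in $\mc D$. Thus, for
$F=\pi(\sum f_{pqr}\lambda^p\mu^q\nu^r)$,
\begin{equation}\label{eq:symmetric}
F\cdot(P,Q,R)=\pi\Big(\sum f_{pqr}\,(\partial^pP)(\lambda)\,
(\partial^qQ)(\mu)\,(\partial^rR)(\nu)\Big)\,.
\end{equation}
To justify the summation, let $P,Q,R$ have order at most $s$. The general term
on the right has degrees at most $p+s$, $q+s$, $r+s$ in $\lambda,\mu,\nu$, so the
sum lies in $\mc R$. Also, $\pi$ does not raise the total degree and
\eqref{eq:action} raises it by at most $3s$, so both may be applied termwise.
All the claims follow from \eqref{eq:symmetric}, in which the pairs
$(\lambda,P)$, $(\mu,Q)$, $(\nu,R)$ play identical roles.
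\end{proof}

\begin{lemma}\label{lem:jacobi}
For a skewsymmetric admissible $\lambda$-bracket, the three terms of $J(a,b,c)$
lie in $\mc V_{\lambda,\mu}$, and
$$
J(a,b,c)=T(a,b,c)-\tau T(b,a,c)+\sigma T(c,a,b)\,.
$$
\end{lemma}
\begin{proof}
Renaming the variables gives $\{b_\mu\{a_\lambda c\}\}=\tau T(b,a,c)$. Next,
write
$$
\{c_x\{a_yb\}\}=\sum x^py^q(-x-y-\partial)^rf_{pqr}\,,
$$
expanded in descending powers of $y$. By skewsymmetry, applied to $c$ and each
coefficient of $\{a_yb\}$, we obtain $-\{\{a_\lambda b\}_{\lambda+\mu}c\}$ by
putting $y=\lambda$ and $x=-(\lambda+\mu)-\partial$. This turns $-x-y-\partial$
into $\mu$. The result is $\sum(-\lambda-\mu-\partial)^p\lambda^q\mu^rf_{pqr}$,
expanded in the third space \eqref{eq:spaces}, and this is $\sigma T(c,a,b)$.
\end{proof}

\section{The Dirac reduction theorem}\label{sec:dirac}

\subsection{Statement and proof}

Let $\mc V$ be a PVA and $\theta_1,\dots,\theta_m\in\mc V$. Suppose that the
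matrix $C\in\Mat_{m\times m}\mc D$ with entries
$C_{\alpha\beta}=H(\theta_\alpha,\theta_\beta)$ is invertible.

\begin{definition}[\cite{DSKV14}]
The \emph{Dirac modification} $\{a_\lambda b\}^D$ is the symbol of
\begin{equation}\label{eq:dirac}
H^D(b,a)=H(b,a)-\sum_{\alpha,\beta=1}^m
H(b,\theta_\beta)\,(C^{-1})_{\beta\alpha}\,H(\theta_\alpha,a)\,.
\end{equation}
\end{definition}

\begin{theorem}[\cite{DSKV14}]\label{thm:main}
Under these assumptions the following hold.
\begin{enumerate}[(a)]
\item $\{\cdot\,_\lambda\,\cdot\}^D$ is a PVA $\lambda$-bracket on $\mc V$.
\item Each $\theta_\gamma$ is central for it:
$\{a_\lambda\theta_\gamma\}^D=\{{\theta_\gamma}_\lambda a\}^D=0$ for all
$a\in\mc V$.
\item If $\mc I$ is the differential ideal generated by
$\theta_1,\dots,\theta_m$, then $\{\mc V_\lambda\mc I\}^D$ and
$\{\mc I_\lambda\mc V\}^D$ are contained in $\mc I((\lambda^{-1}))$.
\end{enumerate}
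Consequently $\{\cdot\,_\lambda\,\cdot\}^D$ induces a PVA structure on
$\mc V/\mc I$.
\end{theorem}

\begin{proof}
For $a\in\mc V$ put $a_0=a$, $P^a_0=1$, and
$$
a_i=\theta_i\,,\qquad
P^a_i=-\sum_{\alpha=1}^m(C^{-1})_{i\alpha}H(\theta_\alpha,a)
\qquad(1\leq i\leq m)\,.
$$
From now on $i,j,k$ run from $0$ to $m$. Definition \eqref{eq:dirac} reads
\begin{equation}\label{eq:one-sided}
H^D(b,a)=\sum_iH(b,a_i)P^a_i\,.
\end{equation}
Since $CC^{-1}=1$, we have $H^D(\theta_\gamma,a)=0$ for every $\gamma$. Hence
\begin{equation}\label{eq:two-sided}
H^D(b,a)=\sum_j(P^b_j)^*H^D(b_j,a)=\sum_{i,j}(P^b_j)^*H(b_j,a_i)P^a_i\,.
\end{equation}
The last expression shows that $H^D$ is skewsymmetric. This gives (b), and also
the adjoint form of \eqref{eq:one-sided}:
\begin{equation}\label{eq:other-side}
H^D(b,a)=\sum_j(P^b_j)^*H(b_j,a)\,.
\end{equation}
By \eqref{eq:one-sided}, $H^D$ inherits \eqref{eq:left} from $H$, and
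\eqref{eq:right} follows by skewsymmetry. So $\{\cdot\,_\lambda\,\cdot\}^D$ is a
skewsymmetric $\lambda$-bracket. We mark the objects attached to it by $D$.

Now apply $X^D_a$ to $H^D(c,b)=\sum_{j,k}(P^c_k)^*H(c_k,b_j)P^b_j$. By the
product rule \eqref{eq:product}, together with \eqref{eq:one-sided} and
\eqref{eq:other-side},
\begin{align*}
T^D(a,b,c)={}&\sum_{j,k}(P^c_k)^*\circ X^D_a\big(H(c_k,b_j)\big)\circ P^b_j\\
&+\sum_kX^D_a\big((P^c_k)^*\big)\circ H^D(c_k,b)
+\sum_jH^D(c,b_j)\circ X^D_a(P^b_j)\,.
\end{align*}
Every summand in the second line is zero: for index $0$ because $X^D_a(1)=0$,
and for the other indices by (b). In the first line we use \eqref{eq:one-sided},
which says that $X^D_a(A)=\sum_iX_{a_i}(A)\star P^a_i$ for $A\in\mc D$. We
obtain the following identity in $\mc E$:
\begin{equation}\label{eq:key}
T^D(a,b,c)=\sum_{i,j,k}T(a_i,b_j,c_k)\cdot(P^a_i,P^b_j,P^c_k)\,.
\end{equation}

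By Lemma \ref{lem:action}, the right-hand side lies in $\mc V_{\lambda,\mu}$, so
the Dirac modification is admissible. By the same lemma, \eqref{eq:key} for the
triples $(b,a,c)$ and $(c,a,b)$ gives
\begin{align*}
\tau T^D(b,a,c)&=\sum_{i,j,k}\big(\tau T(b_j,a_i,c_k)\big)
\cdot(P^a_i,P^b_j,P^c_k)\,,\\
\sigma T^D(c,a,b)&=\sum_{i,j,k}\big(\sigma T(c_k,a_i,b_j)\big)
\cdot(P^a_i,P^b_j,P^c_k)\,.
\end{align*}
Lemma \ref{lem:jacobi}, applied to both brackets, now yields
\begin{equation}\label{eq:jacobiator}
J^D(a,b,c)=\sum_{i,j,k}J(a_i,b_j,c_k)\cdot(P^a_i,P^b_j,P^c_k)\,.
\end{equation}
Since $J=0$, this proves (a).

By (b) and \eqref{eq:left},
$\{a_\lambda\,f\,\partial^n\theta_\gamma\}^D
=(\partial^n\theta_\gamma)\{a_\lambda f\}^D\in\mc I((\lambda^{-1}))$
for $f\in\mc V$ and $n\geq0$. This is the first inclusion in (c), and the second
follows by skewsymmetry, as $\partial\mc I\subset\mc I$. So the bracket descends
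to $\mc V/\mc I$. The axioms descend with it, because reducing coefficients
modulo $\mc I$ maps $\mc V_{\lambda,\mu}$ to $(\mc V/\mc I)_{\lambda,\mu}$ and
commutes with all the expansions.
\end{proof}

\begin{remark}
The Jacobi identity for $H$ was used only after \eqref{eq:jacobiator}. Thus the
Dirac modification of any skewsymmetric admissible $\lambda$-bracket with
invertible $C$ is admissible, and its failure to satisfy the Jacobi identity is
given by \eqref{eq:jacobiator}.
\end{remark}

\subsection{Compatible brackets}

Two PVA $\lambda$-brackets on $\mc V$ are \emph{compatible} if their sum is a
PVA $\lambda$-bracket. The compatibility theorem of \cite{DSKV14}, proved there
by a second expansion, also needs no further calculation. It follows from an
identity which that paper records later for Poisson structures.

\begin{corollary}
Let $H_0,H_1$ define compatible PVA $\lambda$-brackets on $\mc V$. Suppose that
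the $\theta_\alpha$ are central for $H_0$ and that
$(H_1(\theta_\alpha,\theta_\beta))$ is invertible. Then $H_0$ and $H_1^D$ are
compatible, and they induce compatible PVA $\lambda$-brackets on $\mc V/\mc I$.
\end{corollary}
\begin{proof}
By centrality, $H_0$ does not contribute to the sum in \eqref{eq:dirac} for
$H=H_0+H_1$. Hence $H_0+H_1^D=(H_0+H_1)^D$, and we apply Theorem \ref{thm:main}
to $H_1$ and to $H_0+H_1$.
\end{proof}

\begin{thebibliography}{CGBTM13}

\bibitem[ADS02]{ADS02}
E.M.C. Abreu, D. Dalmazi, E.A. Silva,
\emph{The Jacobi identity for Dirac-like brackets},
Int. J. Mod. Phys. A \textbf{17} (2002), 395; arXiv:hep-th/0107210.

\bibitem[BKV99]{BKV99}
B. Bakalov, V.G. Kac, A.A. Voronov,
\emph{Cohomology of conformal algebras},
Comm. Math. Phys. \textbf{200} (1999), 561--598.

\bibitem[Cha13]{Cha13}
C. Chandre,
\emph{Casimir invariants and the Jacobi identity in Dirac's theory of
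constrained Hamiltonian systems}, arXiv:1303.1989.

\bibitem[CGBTM13]{CGBTM13}
C. Chandre, L. de Guillebon, A. Back, E. Tassi, P.J. Morrison,
\emph{On the use of projectors for Hamiltonian systems and their relationship
with Dirac brackets}, J. Phys. A \textbf{46} (2013), 125203; arXiv:1205.2347.

\bibitem[DSK13]{DSK13}
A. De Sole, V.G. Kac,
\emph{Non-local Poisson structures and applications to the theory of integrable
systems}, Jpn. J. Math. \textbf{8} (2013), 233--347; arXiv:1302.0148.

\bibitem[DSKV14]{DSKV14}
A. De Sole, V.G. Kac, D. Valeri,
\emph{Dirac reduction for Poisson vertex algebras},
Comm. Math. Phys. \textbf{331} (2014), 1155--1190; arXiv:1306.6589.

\bibitem[DSKV15]{DSKV15}
A. De Sole, V.G. Kac, D. Valeri,
\emph{Double Poisson vertex algebras and non-commutative Hamiltonian equations},
arXiv:1410.3325.

\bibitem[DSKVW18]{DSKVW18}
A. De Sole, V.G. Kac, D. Valeri, M. Wakimoto,
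\emph{Local and non-local multiplicative Poisson vertex algebras and
differential-difference equations}, arXiv:1809.01735.

\bibitem[Dir50]{Dir50}
P.A.M. Dirac,
\emph{Generalized Hamiltonian dynamics},
Canad. J. Math. \textbf{2} (1950), 129--148.

\bibitem[HT92]{HT92}
M. Henneaux, C. Teitelboim,
\emph{Quantization of gauge systems}, Princeton University Press, 1992.

\bibitem[Kac15]{Kac15}
V.G. Kac,
\emph{Introduction to vertex algebras, Poisson vertex algebras, and integrable
Hamiltonian PDE}, arXiv:1512.00821.

\bibitem[LSS22]{LSS22}
G.S. Lee, A. Song, U.R. Suh,
\emph{Dirac reductions and classical W-algebras}, arXiv:2206.10704.

\bibitem[Olv93]{Olv93}
P.J. Olver,
\emph{Applications of Lie groups to differential equations}, 2nd ed.,
Springer, 1993.

\end{thebibliography}

\end{document}
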